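\documentclass[a4paper, 11pt]{article}
\title{A short proof of the comparison theorems for simple invariant Nash germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{lem}[de]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AS}{\mathcal{AS}}

\begin{document}

\maketitle

\begin{abstract} We give a short proof of F. Priziac's theorems comparing the simple invariant Nash germs of types $A$ and $B$, $C$ and $D$, $E_6$ and $F_4$. It rests on one recursion for the difference of two equivariant zeta functions, and on the invariance of the equivariant virtual Poincar\'e series under equivariant bijections with $\AS$ graph, which we also prove. The conditions left open in the original statements are decided along the way.
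\end{abstract}
\footnote{
Keywords: invariant Nash germs, equivariant blow-Nash equivalence, equivariant zeta functions, Borel construction.
\\
{\it 2020 Mathematics Subject Classification:} 14B05, 14P20, 14P25, 57S17.
}

\section{Introduction}

Blow-Nash equivalence is a semialgebraic form of T.-C. Kuo's blow-analytic equivalence (\cite{Kuo}). By computing zeta functions, G. Fichou showed in \cite{GF-BNT} that it separates the real $ADE$-singularities. For germs which are even in the first variable, the simple singularities form V. I. Arnold's list $ABCDEF$ (\cite{Arn}), and F. Priziac introduced in \cite{Pri-EZF} equivariant versions of the relation and of the zeta functions. Three couples of this list coincide once the action is forgotten: $A_{2k-1}$ and $B_k$, $D_{k+1}$ and $C_k$, $E_6$ and $F_4$.

The main result of \cite{Pri} is the comparison of these couples, stated in the three theorems which close its sections 6, 7 and 8. Depending on the signs, either the two germs are inequivalent, or their equivariant zeta functions agree, or these functions agree if and only if certain hypersurfaces have the same equivariant virtual Poincar\'e series. The proof, which is the only one we know of, treats each couple separately. It computes the coefficients up to the degree of the germs, follows the systems of equations of the higher ones, and resolves singularities by explicit blowings-up.

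We prove the three theorems without computing any coefficient. We regard a couple as one polynomial with two involutions, and only ask whether the \emph{difference} between the two actions vanishes. Two facts make this easy to answer. First, a single recursion discards all the arcs along which some monomial has small order, and leaves a few level sets of explicit polynomials. Second, the equivariant virtual Poincar\'e series is invariant under equivariant bijections with $\AS$ graph, so that these level sets can be treated by substitutions. For instance, every equation $z^3 = h$, with $h$ independent of $z$, counts as an affine space.

The question of this invariance was raised in \cite{Pri}, where its usefulness is foreseen, and is recorded as open in \cite{Pri-Q}. We settle it for $\mathbb{Z}/2\mathbb{Z}$ acting on constructible sets. As a result we can decide all the conditions of \cite{Pri}: they hold, except for one family of couples $D_{k+1}$, $C_k$.

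Most of our tools have a history. Sorting arcs by the orders of their coordinates is the Newton polyhedron method of \cite{DH}, \cite{Gui} and \cite{FF}. The recursion is an equivariant counterpart of the passage to J.-B. Campesato's modified zeta function (\cite{JBC}), which he combines in \cite{JBC-B} with substitutions by odd powers. Borel constructions of $\AS$ sets are used in \cite{Pri-Q} to define a different series, out of their Betti numbers of low degree. We read them from the top degree instead, as one does for equivariant Chow groups (\cite{EG}), and find the series used in \cite{Pri}.
\\

Section \ref{series} proves the invariance and section \ref{zeta} the recursion. Section \ref{quad} deals with the level sets common to the three couples. The three theorems are stated and proved in sections \ref{AB}, \ref{CD} and \ref{EF}. No result of \cite{Pri} is used.

\section{Equivariant virtual Poincar\'e series} \label{series}

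Let $G = \mathbb{Z}/2\mathbb{Z}$. Cohomology has coefficients in $\mathbb{Z}_2$, and constructible means Zariski constructible. A semialgebraic set $X \subset \R^n$ is $\AS$ if every real meromorphic arc which lies in $X$ for small $t<0$ also lies in $X$ for small $t>0$. This is the usual definition in $\mathbb{P}^n(\R)$, read in an affine chart. Constructible sets and compact Nash submanifolds are $\AS$. An \emph{$\AS$-bijection} is a bijection whose graph is $\AS$.

\begin{theo}[\cite{MCP-VB}, \cite{GF-MI}, \cite{MCP}] \label{vpp} There is an additive map $\beta$ from $\AS$ sets to $\mathbb{Z}[u]$ which is invariant under $\AS$-bijections and is the Poincar\'e polynomial on compact nonsingular algebraic sets.
\end{theo}

It is then also the Poincar\'e polynomial on compact Nash submanifolds, since these are Nash diffeomorphic to nonsingular algebraic sets (Nash--Tognoli, see \cite{BCR}).

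\begin{theo}[\cite{GF}, sections 2.3 and 3.2] \label{evps} There is an additive map $\beta^G$ from constructible sets with an algebraic action of $G$ to $\mathbb{Z}((u^{-1}))$, invariant under equivariant biregular isomorphisms, such that:
\begin{enumerate}
\item if $X$ is compact and nonsingular of dimension $d$, then $\beta^G(X) = \sum_{j \geq 0} \dim H^j_G(X) \, u^{d-j}$, where $H_G^*$ is Borel equivariant cohomology;
\item if moreover $X$ is homeomorphic to $S^d$ and has a fixed point, then $\beta^G(X) = (1+u^d)\frac{u}{u-1}$, whereas $\beta^G(S^d) = 1 + u + \cdots + u^d$ for the antipodal action;
\item $\beta^G(X \times \R) = u \, \beta^G(X)$ for any $X$ and either linear action on $\R$.
\end{enumerate}
\end{theo}

The first item is the definition of \cite{GF}, rewritten through the Poincar\'e duality recalled there. We add the following property.

\begin{theo} \label{inv} Let $X \subset V$ and $Y \subset V'$ be stable constructible subsets of linear representations of $G$. If there is an equivariant $\AS$-bijection $X \rightarrow Y$, then $\beta^G(X) = \beta^G(Y)$.
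\end{theo}

\begin{proof} Let $G$ act antipodally on $S^N$, and write $v = v_+ + v_-$ along the eigenspaces of $V$. The polynomial map
$$\pi(v,s) := (v_+, \ v_- \otimes s, \ s \otimes s)$$
is an immersion of $V \times S^N$ whose fibers are the orbits. For a stable subset $X$ of $V$, put $X_N := \pi(X \times S^N)$. This is a model of $(X \times S^N)/G$.

If $X$ is $\AS$, so is $X_N$. Indeed, let $\gamma$ be a meromorphic arc lying in $X_N$ for $t<0$. Its last component is bounded, hence analytic, and so has the form $s(t) \otimes s(t)$ for an analytic arc $s$ in $S^N$. Contracting the middle component with $s(t)$ and adding the first one, we get a meromorphic arc $v$ with $\gamma = \pi(v,s)$. It lies in $X$ for $t<0$, hence for small $t>0$.

An equivariant $\AS$-bijection $X \rightarrow Y$ with graph $\Gamma \subset V \oplus V'$ induces a bijection $X_N \rightarrow Y_N$. The graph of the latter is $\Gamma_N$, up to repeating the component $s \otimes s$, so it is $\AS$. Thus $\beta(X_N) = \beta(Y_N)$, and it suffices to show that, coefficient by coefficient,
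\begin{equation} \label{limit}
\beta^G(X) = \lim_{N \rightarrow \infty} u^{-N} \beta(X_N).
\end{equation}

If $X$ is compact and nonsingular of dimension $d$, then $X_N$ is a compact Nash manifold of dimension $d+N$. By Poincar\'e duality, $u^{-N}\beta(X_N) = \sum_j \dim H^j(X_N) \, u^{d-j}$. Since $H^j(X_N) = H^j_G(X)$ for $j<N$, we obtain (\ref{limit}).

In general, by equivariant compactification and resolution of singularities (\cite{BM}), $X$ is equivariantly isomorphic to a compact nonsingular algebraic $G$-set, up to removing stable constructible subsets of smaller dimension from both. Such a set embeds in a representation by $v \mapsto (v, gv)$, where $g$ generates $G$. Both $\beta^G(X)$ and $\beta(X_N)$ are additive in $X$ and invariant under equivariant isomorphisms, so (\ref{limit}) follows by induction on $\dim X$.
\end{proof}

\section{Equivariant zeta functions} \label{zeta}

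Let $G$ act linearly on $\R^n$ and let $F : (\R^n,0) \rightarrow (\R,0)$ be an invariant Nash germ. From now on, $c \in \{0, \pm 1\}$ and $\xi \in \{\pm 1\}$. Let $\mathcal{L}_m$ be the space of arcs $\gamma(t) = a_1 t + \cdots + a_m t^m$, $a_i \in \R^n$, and put
$${}^0\!A_m := \{\gamma \in \mathcal{L}_m ~|~ F \circ \gamma \equiv 0 \bmod t^m\}, \qquad A_m^c := \{\gamma \in \mathcal{L}_m ~|~ F \circ \gamma \equiv c \, t^m \bmod t^{m+1}\}.$$
We have ${}^0\!A_m = A^0_{m-1} \times \R^n$, where $A_0^0$ is a point. The naive and signed equivariant zeta functions of $F$ are
$$Z^G_F := \sum_{m \geq 1} \beta^G({}^0\!A_m \setminus A_m^0) \, u^{-mn} T^m, \qquad Z^{G,\xi}_F := \sum_{m \geq 1} \beta^G(A_m^{\xi}) \, u^{-mn} T^m.$$
As in \cite{Pri}, $G$-blow-Nash equivalence always means equivalence via an equivariant blow-Nash isomorphism. Our proofs use only one of its properties.

\begin{theo}[\cite{Pri-EZF}, Theorem 4.1] \label{zinv} Two $G$-blow-Nash equivalent germs have the same functions $Z^G$, $Z^{G,+1}$ and $Z^{G,-1}$.
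\end{theo}

Suppose now that $F$ is a polynomial, invariant under two involutions $\sigma$ and $\tau$, each of which changes the signs of some coordinates. For a constructible set $X$ stable under both, put
$$\Delta(X) := \beta^G(X, \sigma) - \beta^G(X, \tau).$$
We write $X \simeq Y$ if there is an $\AS$-bijection which is equivariant for both actions. In each of our substitutions, $\sigma$ and $\tau$ multiply the new coordinates by signs, and this defines the actions on the target. By section \ref{series}, $\Delta$ is additive, invariant under $\simeq$, zero on a point, and
$$\Delta(X \times \R) = u \, \Delta(X), \qquad \Delta(X \times \R^*) = (u-1) \, \Delta(X).$$
In particular, $\Delta$ vanishes on any product of copies of $\R$ and $\R^*$.

Let $M_m \subset {}^0\!A_m$ be the set of arcs along which \emph{every monomial} of $F$ has order at least $m$, and let $M_m^c := M_m \cap A_m^c$.

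\begin{prop} \label{rec} Suppose that each monomial of $F$, with at most one exception, contains a variable which occurs in no other monomial. Then, for all $m \geq 1$,
$$\Delta(A_m^c) = u^{n-1} \Delta(A_{m-1}^0) + \Delta(M_m^c).$$
\end{prop}

\begin{proof} Stratify $\mathcal{L}_m$ by the orders of the $n$ coordinates of the arc, the order $\infty$ being allowed. Each stratum is a product of copies of $\R$ and $\R^*$. Since $M_m$ is a union of strata, $\Delta(M_m) = 0$.

Let $S$ be a stratum outside $M_m$, and let $d<m$ be the least order of a monomial of $F$ along the arcs of $S$. By hypothesis, some variable $w$ occurs in exactly one monomial $\mu$ of order $d$. If $a \leq d$ is the order of $w(t)$, the index $i := a+m-d$ satisfies $a < i \leq m$. Adding $r t^i$ to $w(t)$, with $r \in \R$, preserves $S$ and multiplies $w(t)$ by $1 + O(t^{m-d})$. Modulo $t^{m+1}$, this affects no monomial but $\mu$, and adds $\lambda r t^m$ to $F \circ \gamma$. Here $\lambda \neq 0$ is the leading coefficient of $\frac{\partial \mu}{\partial w} \circ \gamma$, a monomial in the leading coefficients of the coordinates.

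We may therefore take the coefficient of $t^m$ in $F \circ \gamma$ as a coordinate on $S$, in place of the coefficient of $t^i$ in $w(t)$. The equations of ${}^0\!A_m$ do not involve this coordinate, so $S \cap {}^0\!A_m \simeq (S \cap A_m^c) \times \R$. Summing over $S$, we get
$$u^n \Delta(A^0_{m-1}) = \Delta({}^0\!A_m) = \Delta({}^0\!A_m \setminus M_m) = u \left( \Delta(A_m^c) - \Delta(M_m^c) \right).$$
\end{proof}

\begin{cor} \label{crit} Under the same hypothesis:
\begin{enumerate}
\item the two actions give the same $Z^G_F$ if and only if $\Delta(M_m^0) = 0$ for all $m$;
\item in that case, they give the same $Z_F^{G,\xi}$ if and only if $\Delta(M_m^{\xi}) = 0$ for all $m$.
\end{enumerate}
In particular, if some $\Delta(M_m^c)$ is nonzero, the germs $(F,\sigma)$ and $(F,\tau)$ are not $G$-blow-Nash equivalent.
\end{cor}

\begin{proof} The naive zeta functions agree if and only if $\Delta(A_m^0) = u^n \Delta(A^0_{m-1})$ for all $m$. As $\Delta(A_0^0) = 0$, this means that all the $\Delta(A_m^0)$ vanish. Both items now follow from proposition \ref{rec}, and the last assertion from theorem \ref{zinv}.
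\end{proof}

\section{Computation of $\Delta$ on some level sets} \label{quad}

The germs to be compared are invariant under $x_1 \mapsto -x_1$. They are listed below, where $\epsilon, \eta \in \{\pm 1\}$ and the dots stand for signed squares of the remaining variables.
$$\begin{array}{l|l|l}
\mbox{types } A, D, E & \mbox{types } B, C, F & P \\ \hline
f_{2k-1} = \epsilon x_2^{2k} + \eta x_1^2 + \cdots & g_k = \epsilon x_1^{2k} + \cdots & \epsilon x^{2k}, \ k \geq 2 \\
h_{k+1} = x_2^2 x_3 + \epsilon x_3^k + \eta x_1^2 + \cdots & r_k = x_1^2 x_2 + \epsilon x_2^k + \cdots & x^2 z + \epsilon z^k, \ k \geq 3 \\
\varphi = x_2^3 + \epsilon x_3^4 + \eta x_1^2 + \cdots & \omega = x_2^3 + \epsilon x_1^4 + \cdots & z^3 + \epsilon x^4
\end{array}$$
The two germs of a line are assumed to have the same quadratic part $Q$ up to permutation of the variables, with $p$ positive and $q$ negative squares. After renaming the variables, both become
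$$F = P + Q(y), \qquad Q(y) = \eta y_1^2 + \cdots.$$
The first germ is $(F, \sigma)$, where $\sigma$ changes the sign of $y_1$ only. The second is $(F,\tau)$, where $\tau$ changes the sign of $x$ only. Corollary \ref{crit} applies to all three polynomials $F$.

Replacing $F$ by $-F(x,-z,y)$ preserves $Z^G$ and exchanges $Z^{G,+1}$ and $Z^{G,-1}$. It exchanges $p$ and $q$ and changes the sign of $\eta$. It also changes the sign of $\epsilon$, except on the second line when $k$ is odd. The statements of \cite{Pri} for $\eta = -1$ are the images under this symmetry of those for $\eta = +1$. \emph{We therefore assume $\eta = +1$ in the rest of the paper}, and put
$$K := p-q.$$
The cases $p \leq q$ and $|p-q| = 1$ of \cite{Pri} together make up the case $K \leq 1$.

We first cancel hyperbolic planes, as in \cite{GF-BNT} and \cite{Pri}.

\begin{lem} \label{hyp} Let $h$ be a polynomial invariant under $\sigma$ and $\tau$, and let $v$, $v'$ be two further variables fixed by both. Then $\Delta\{h + v^2 - v'^2 = 0\} = u \, \Delta\{h = 0\}$.
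\end{lem}

\begin{proof} Write $v^2 - v'^2 = ab$. Where $a \neq 0$, we solve for $b$ and get the product of $\R^*$ and an affine space. Where $a = 0$, we get $\{h = 0\} \times \R$.
\end{proof}

To decide whether $\Delta$ vanishes on a level set, we may thus take $Q = |y|^2$ with $y \in \R^K$ if $K \geq 1$, and $Q = y_1^2 - |y'|^2$ with $y' \in \R^{1-K}$ if $K \leq 0$. We do so without further mention.

\begin{lem} \label{Q} If $K \geq 2$, then $\Delta\{Q = c\} = 0$. If $K = 1$, then $\Delta\{Q = c\} \neq 0$ exactly when $c=1$. If $K \leq 0$, then $\Delta\{Q = 0\} \neq 0$.
\end{lem}

\begin{proof} Let $K \geq 1$. The set $\{|y|^2 = c\}$ is empty, a point, or the sphere $S^{K-1}$. On this sphere $\tau$ is trivial, while $\sigma$ has a fixed point if $K \geq 2$ and is antipodal if $K=1$. We conclude by theorem \ref{evps}.

If $K \leq 0$, the coordinates $(y_1, y'/y_1)$ give $\{Q = 0\} \setminus \{0\} \simeq \R^* \times S^{-K}$. On the sphere, $\sigma$ is antipodal and $\tau$ is trivial.
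\end{proof}

\begin{cor} \label{small} If $K \leq 1$, the two germs of each couple are not $G$-blow-Nash equivalent.
\end{cor}

\begin{proof} Since $P$ has order at least $3$, the set $M_2^c$ is the product of $\{Q = c\}$ and an affine space. Apply corollary \ref{crit}.
\end{proof}

\begin{rem} The sets $M_2^c$ also separate two germs of type $A_k$ ($k \geq 1$), $D_k$ or $E_6$ which are given by the same polynomial, with $G$ acting on a positive square for one and on a negative square for the other. This is proved in \cite{Pri} too. By lemma \ref{Q}, the first action gives the same $\beta^G\{Q=0\}$ as the trivial one exactly when $K \geq 1$. By symmetry, the second does so exactly when $K \leq -1$. This settles $K \neq 0$. For $K = 0$, lemma \ref{hyp} reduces $\{Q = 1\}$ to $\{y_1^2 - y_2^2 = 1\}$. In the coordinates $(y_2/y_1, 1/y_1)$, this is a circle minus two points, which both actions exchange. On the circle, the first action is antipodal and the second has fixed points.
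\end{rem}

Next we add an even power of $x$ or of $z$. Recall that $z$ is fixed by both involutions.

\begin{lem} \label{W} Let $l \geq 1$ and $w \in \{x,z\}$, and put $W_w^c := \{\epsilon w^{2l} + Q = c\}$.
\begin{enumerate}
\item If $\epsilon = +1$ and $K \geq 1$, then $\Delta(W_w^c) = 0$.
\item If $\epsilon = -1$, $K \geq 2$ and $l$ is even, then $\Delta(W_w^c) = 0$.
\item If $\epsilon = -1$, $K \geq 2$ and $l$ is odd, then $\Delta(W_x^0) \neq 0$, and $\Delta(W_z^c) \neq 0$ exactly when $K=2$ and $c=1$.
\end{enumerate}
\end{lem}

\begin{proof} 1. The set $\{w^{2l} + |y|^2 = c\}$ is empty, a point, or a nonsingular topological sphere on which each involution has a fixed point.

2. By lemma \ref{Q}, the slice $w=0$ may be removed or put back at will. If $c=-1$, the inversion $(w,y) \mapsto (1/w, y/w^l)$ leads to the equation $w^{2l} + Q = 1$ of the first item. Otherwise, dividing $y$ by
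\begin{equation} \label{rho}
\rho(w) := \sqrt{|c| + w^{2l}}
\end{equation}
leads to $\R^* \times \{Q = 1\}$. This is an $\AS$-bijection because $\rho$ sends meromorphic arcs to meromorphic arcs: as $l$ is even, $\rho(w) = w^l$ if $c=0$, and $\rho(w) = w^l \sqrt{1 + w^{-2l}}$ near infinity if $|c|=1$. The actions on $y$ are unchanged, since $w^l$ and $\rho(w)$ are even functions.

3. The bijection $w \mapsto w^l$ reduces us to $l=1$. The coordinates $(x, y/x)$ give $W_x^0 \setminus \{0\} \simeq \R^* \times S^{K-1}$, where $\tau$ is antipodal on the sphere and $\sigma$ has a fixed point. The set $W_z^c$ is a level set of the quadratic form $Q - z^2$, to which lemma \ref{Q} applies with $K-1$ in place of $K$.
\end{proof}

\section{The germs $A_k$ and $B_k$} \label{AB}

Here $F = \epsilon x^{2k} + Q$ is a sum of powers of distinct variables. For any such polynomial, let $F_m$ be the sum of the monomials whose degree divides $m$.

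\begin{prop} \label{brieskorn} The set $M_m^c$ is the product of $\{F_m = c\}$ and an affine space.
\end{prop}

\begin{proof} A monomial $w^e$ has order at least $m$ if and only if $w(t) = \sum_{i \geq m/e} w_i t^i$. Its coefficient of $t^m$ is then $w_{m/e}^e$ if $e$ divides $m$, and $0$ otherwise.
\end{proof}

\begin{theo} \label{thAB} Let $k \geq 2$.
\begin{enumerate}
\item If $K \leq 1$, or if $k$ is odd and $\epsilon = -1$, then $f_{2k-1}$ and $g_k$ are not $G$-blow-Nash equivalent.
\item In all other cases, $Z^G_{f_{2k-1}} = Z^G_{g_k}$ and, for both signs $\xi$, we have $Z^{G,\xi}_{f_{2k-1}} = Z^{G,\xi}_{g_k}$. Moreover, the set $\{\epsilon x^{2k} + |y|^2 = \xi\} \subset \R^{K+1}$ has the same series $\beta^G$ for $\sigma$ and for $\tau$.
\end{enumerate}
\end{theo}

For $k$ even and $\epsilon = -1$, the theorem of \cite{Pri} asserts that the last two equalities are equivalent. We find that both are true.

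\begin{proof} By corollary \ref{small}, we may assume $K \geq 2$. If $k$ is odd and $\epsilon = -1$, then $\Delta(M_{2k}^0) \neq 0$ by the third item of lemma \ref{W}. In the other cases, since $F_m$ is $0$, $Q$ or $F$, lemmas \ref{Q} and \ref{W} give $\Delta\{F_m = c\} = 0$ for all $m$ and $c$. Corollary \ref{crit} concludes.
\end{proof}

\begin{rem} Equal zeta functions do not imply equivalence. Take $q=0$, $p \geq 2$, $\epsilon = -1$ and $k$ even. On the fixed hyperplane, $f_{2k-1}$ takes negative values and $g_k$ does not. So no equivariant homeomorphism carries one germ to the other, whereas a $G$-blow-Nash equivalence provides one by definition.
\end{rem}

\section{The germs $C_k$ and $D_k$} \label{CD}

Here $F = x^2 z + \epsilon z^k + Q$. In the first two paragraphs we assume $K \geq 2$.

\subsection{The sets $M_m^c$}

Let $Q_m$ denote $Q$ if $m$ is even, and $0$ if $m$ is odd. Then $\Delta\{Q_m = c\} = 0$ by lemma \ref{Q}. Hence the slice $z=0$ of any level set below may be removed or put back without changing $\Delta$. Moreover,
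\begin{equation} \label{lin}
\Delta\{x^2 z + Q_m = c\} = 0,
\end{equation}
since we can solve for $z$ where $x \neq 0$, and the slice $x=0$ is $\R \times \{Q_m = c\}$.

\begin{prop} \label{MD} If $k$ does not divide $m$, then $\Delta(M_m^c) = 0$. If $m = jk$, then $\Delta(M_m^c)$ is a power of $u$ times
$$\begin{cases}
\Delta\{x^2 z + \epsilon z^k + Q_m = c\} & \mbox{if $k$ is odd,} \\
\Delta\{\epsilon z^k + Q = c\} & \mbox{if $k$ is even and $j$ is odd,} \\
\Delta\{F = c\} & \mbox{if $k$ and $j$ are even.}
\end{cases}$$
\end{prop}

\begin{proof} Split $M_m^c$ according to the order $j \geq m/k$ of $z(t)$. The other conditions defining $M_m$ say that $x(t)$ has order at least $(m-j)/2$ and that $y(t)$ has order at least $m/2$. Up to free variables, the piece $j = \infty$ is $\{Q_m = c\}$, and any other piece is
$$\{\delta x^2 z + \delta' \epsilon z^k + Q_m = c, \ z \neq 0\}.$$
Here $\delta, \delta' \in \{0,1\}$, with $\delta = 1$ exactly when $m-j$ is positive and even, and $\delta' = 1$ exactly when $m = jk$. By the above, the pieces with $j = \infty$ or $\delta' = 0$ do not contribute to $\Delta$. If $m=jk$, then $m - j = j(k-1)$, whence the three cases.
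\end{proof}

\subsection{Computation of $\Delta\{F = c\}$ for $k$ even}

The level sets of $F$ itself first occur at $m = 2k$. They are not among the equations listed in paragraph 7.4 of \cite{Pri}, so the next lemma also completes the argument given there.

\begin{lem} \label{V} If $k = 2l$ is even, then $\Delta\{F = c\} = 0$.
\end{lem}

\begin{proof} \emph{Suppose that $l$ is odd.} On $z \neq 0$, the bijection $(x,z) \mapsto (x/z^{(l-1)/2}, z^l)$ reduces us to $l=1$. Now
$$x^2 z + \epsilon z^2 = \epsilon \left(z + \epsilon x^2/2\right)^2 - \epsilon \left(x/\sqrt{2}\right)^4,$$
so the equation becomes $-\epsilon x^4 + (Q + \epsilon z^2) = c$. We apply lemma \ref{W} with $K + \epsilon$ in place of $K$: its first item if $\epsilon = -1$, its second item if $\epsilon = +1$.

\emph{Suppose that $l$ is even and $c \neq \epsilon$.} The equation reads $x^2 z + Q = -\epsilon \rho(z)^2$, with $\rho$ as in (\ref{rho}). On $z \neq 0$, we divide $x$ and $y$ by $\rho(z)$ and apply (\ref{lin}).

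\emph{Suppose that $l$ is even and $c = \epsilon$.} On $z \neq 0$, the inversion $(x,z,y) \mapsto (x/z^{l-1}, 1/z, y/z^l)$ turns the case $c = \epsilon = -1$ into the case $c = \epsilon = 1$, that is
$$x^2 z + z^k + |y|^2 = 1.$$
We project stereographically. For fixed $x$, the left-hand side is a strictly convex function of $(z,y)$ which tends to $+\infty$ at infinity. It equals $1$ at the point $o$ given by $z=0$, $y = (0, \ldots, 0,1)$, where the tangent hyperplane is the zero set of $L := x^2 z + 2(y_K - 1)$. A line through $o$ thus meets the level set in exactly one other point if it is not contained in this hyperplane, and in no other point if it is. Consequently,
$$(x,z,y) \mapsto (x, \, z/L, \, y_1/L, \ldots, y_{K-1}/L)$$
is a bijection from $\{F = 1\} \setminus (\R \times \{o\})$ onto $\R^{K+1}$. Its graph is constructible, and it is equivariant because $K \geq 2$ makes $L$ invariant. Hence $\Delta\{F=1\} = \Delta(\R) + \Delta(\R^{K+1}) = 0$.
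\end{proof}

\subsection{Conclusion}

\begin{theo} \label{thCD} Let $k \geq 3$.
\begin{enumerate}
\item If $K \leq 1$, or if $k$ is odd and $\epsilon = -1$, then $h_{k+1}$ and $r_k$ are not $G$-blow-Nash equivalent.
\item In all other cases, $Z^G_{h_{k+1}} = Z^G_{r_k}$. Moreover, $Z^{G,\xi}_{h_{k+1}} = Z^{G,\xi}_{r_k}$ if and only if the set $\{\epsilon z^k + |y|^2 = \xi\} \subset \R^{K+1}$ has the same series $\beta^G$ for $\sigma$ and for the trivial action.
\item The condition of the second item fails exactly when $\epsilon = -1$, $k \equiv 2 \bmod 4$, $K = 2$ and $\xi = +1$. For these $\epsilon$, $k$ and $K$, the germs are not $G$-blow-Nash equivalent.
\end{enumerate}
\end{theo}

In particular, all the zeta functions agree if $K \geq 2$ and $\epsilon = +1$, as stated in \cite{Pri} for $k$ even.

\begin{proof} By corollary \ref{small}, we may assume $K \geq 2$. We combine corollary \ref{crit} with proposition \ref{MD}.

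Let $k$ be odd and $\epsilon = -1$. The curve $\{x^2 z = z^k, \ z \neq 0\}$ consists of the two branches $x = \pm z^{(k-1)/2}$. It is therefore $\simeq \R^* \times S^0$, with $\sigma$ trivial and $\tau$ antipodal on $S^0$. Thus $\Delta(M_k^0) \neq 0$.

Let $k$ be odd and $\epsilon = +1$. For each $x$, the map $z \mapsto x^2 z + z^k$ is a bijection of $\R$. Forgetting $z$ is thus an equivariant $\AS$-bijection from $\{x^2 z + z^k + Q_m = c\}$ onto an affine space. The same holds for $\{z^k + |y|^2 = \xi\}$. So all the zeta functions agree, and the condition of the second item holds.

Let $k = 2l$ be even. By lemma \ref{V}, only the odd multiples $m$ of $k$ can contribute, and for them $\Delta(M_m^c)$ is a power of $u$ times $\Delta\{\epsilon z^k + |y|^2 = c\}$. By lemma \ref{W}, this is nonzero exactly when $\epsilon = -1$, $l$ is odd, $K=2$ and $c=1$.
\end{proof}

\section{The germs $E_6$ and $F_4$} \label{EF}

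Here $F = z^3 + \epsilon x^4 + Q$, and proposition \ref{brieskorn} applies again.

\begin{theo} \label{thEF} The germs $\varphi$ and $\omega$ compare as follows.
\begin{enumerate}
\item If $K \leq 1$, they are not $G$-blow-Nash equivalent.
\item If $K \geq 2$, then $Z^G_{\varphi} = Z^G_{\omega}$ and, for both signs $\xi$, we have $Z^{G,\xi}_{\varphi} = Z^{G,\xi}_{\omega}$. Moreover, each of the sets
$$\{z^3 + |y|^2 = \xi\}, \qquad \{\epsilon x^4 + |y|^2 = \xi\}, \qquad \{z^3 + \epsilon x^4 + |y|^2 = \xi\},$$
where $y \in \R^K$, has the same series $\beta^G$ for $\sigma$ and for $\tau$.
\end{enumerate}
\end{theo}

The theorem of \cite{Pri} asserts that $Z^{G,\xi}_{\varphi} = Z^{G,\xi}_{\omega}$ is equivalent to the last three equalities. Once more, both sides are true.

\begin{proof} The first item is corollary \ref{small}. Let $K \geq 2$. If $3$ divides $m$, forgetting $z$ is an equivariant $\AS$-bijection from $\{F_m = c\}$ onto an affine space. Otherwise $F_m$ is $0$, $Q$ or $\epsilon x^4 + Q$, and lemmas \ref{Q} and \ref{W} apply. Hence $\Delta\{F_m = c\} = 0$ for all $m$ and $c$, and the zeta functions agree by corollary \ref{crit}. The three displayed sets are the cases $m = 6$, $4$ and $12$.
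\end{proof}

\end{document}
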